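\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\IN}{{\mathbb N}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\um}{{\mathfrak m}}
\newcommand{\ua}{{\mathfrak a}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Hilbert functions of normal toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hilbert function of a normal toric singularity can
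decrease, already in dimension $6$, and that its first $n$ values can
be any large integers of comparable size. Decreases occur even for
Gorenstein terminal singularities. In dimension $d \geq 2$, however,
the Hilbert function is strictly increasing beyond a bound that
depends only on $d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We construct normal toric singularities whose Hilbert functions rise
and fall in any prescribed way over an initial range, and we bound the
range in which a fall can occur in terms of the dimension alone.
Normal toric singularities are Cohen--Macaulay \cite{Ho} and rational,
so neither property forces a Hilbert function to be monotone.

We work over an arbitrary field $\kk$. A {\it normal toric
singularity} of dimension $d$ is the germ of $X = \Spec \kk[C \cap L]$
at its torus-fixed point, where $L$ is a lattice of rank $d$ and
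$C \subset L_\IR$ is a pointed rational polyhedral cone of dimension
$d$. If $\um$ is the maximal ideal of the fixed point, then the
{\it Hilbert function} is
$$
H_X(k)\ :=\ \dim_\kk \frac{\um^k}{\um^{k+1}}\ , \qquad k \in \IN\ .
$$

\begin{theorem}[{\rm Prescribed initial values}] \label{main}
Let $n \geq 2$ and $0 < \theta < 1/n$. There is a number
$m_0 = m_0(n,\theta)$ with the following property. If $m \geq m_0$ and
$h_1,\ldots,h_n$ are any integers in the interval $[m, m^{1+\theta}]$,
then there is a normal toric singularity $X$ such that
$$
H_X(k)\ =\ h_k\ , \qquad k = 1,\ldots,n\ .
$$
\end{theorem}

In particular, every finite sequence of integers is the sequence of
differences $H_X(2) - H_X(1),\ H_X(3) - H_X(2), \ldots$, for some $X$.
The range of $\theta$ is close to the best possible. By Macaulay's
theorem \cite[\S4.2]{BH}, the Hilbert function of any Noetherian local
ring satisfies $H(n) = O(H(n-1)^{n/(n-1)})$, with a constant depending
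only on $n$. The statement is therefore false for $\theta > 1/(n-1)$.

The order of the values can still be prescribed within a much smaller
class of singularities.

\begin{addendum}[{\rm Gorenstein terminal singularities}] \label{gor}
For every permutation $\pi$ of $\{1,\ldots,n\}$ and every $K > 0$,
there is a Gorenstein terminal toric singularity $X$ such that
$H_X(k) > K \cdot H_X(l)$ whenever $\pi(k) > \pi(l)$.
\end{addendum}

Theorem \ref{main} is proved in Section 4, and the addendum in
Section 5. Both rest on an exact formula for the Hilbert functions of
one family of cones (Proposition \ref{formula}). Here is its simplest
case with a decrease.

\begin{example} \label{six}
Let $e_1,e_2,e_3$ be the standard basis of $\IZ^3$, and put
$$
v_1 = (1,0,0)\ , \quad v_2 = (0,1,0)\ , \quad v_3 = (-1,-1,5)\ .
$$
For a positive integer $t$, let $C$ be the cone generated by the twelve
vectors
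$$
(e_i,\, 0)\ ,\quad (e_i,\, e_3)\ ,\quad (e_i,\, tv_i)\ ,\quad
(e_i,\, tv_i + e_3)\ , \qquad i = 1,2,3\ ,
$$
of $L = \IZ^3 \times \IZ^3$. Then (see \S4.1)
$$
H_X(1)\ =\ t^3 + 6t + 6\ , \qquad H_X(2)\ =\ 9t^2 + 36t + 18\ .
$$
For $t = 12$, the Hilbert function begins $1,\ 1806,\ 1746$.
\end{example}

A Hilbert function is non-decreasing if the associated graded ring has
positive depth. The problem of finding conditions on the local ring
itself that guarantee monotonicity is discussed in Sally's book
\cite{Sa}, and has been studied mainly for curves. Herzog and Waldi
found a monomial curve whose Hilbert function decreases \cite{HW}, and
Oneto, Strazzanti and Tamone found Gorenstein examples \cite{OST}.
Elias proved monotonicity for equicharacteristic Cohen--Macaulay curve
singularities of embedding dimension three \cite{El}. (See
\cite{OT, Sah} for further results on monomial curves.) A singular
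curve is never normal. Nor do products with a line give examples of
higher dimension, since they replace the Hilbert function by its
partial sums. For a rational surface singularity of multiplicity $e$,
Artin showed that $H(k) = ek+1$ \cite{Ar}. We know of no earlier
example of a rational singularity whose Hilbert function decreases,
and of no earlier treatment of the problem for normal toric
singularities of arbitrary dimension.

Our cones are built on the {\it lattice segmental fibrations} of Beck,
Delgado, Gubeladze and Micha{\l}ek \cite{BDGM}. Laso\'n and
Micha{\l}ek used fibrations over the edge polytope of an even cycle to
obtain very ample polytopes with holes in a prescribed degree
\cite{LM}. In the notation of Section 3, those polytopes correspond
essentially to a single block with all $t_i = 1$. We add two devices.
Lengthening the base makes the holes outnumber all lattice points of
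low degree, without raising the dimension. Letting many blocks share
one fibre direction allows the values of $H_X$ to be adjusted one at a
time.

The dimension in Theorem \ref{main} is not bounded. In a given
dimension, we have the following two results.

\begin{theorem}[{\rm Decrease in fixed dimension}] \label{fixed}
Let $k \geq 1$ and $d \geq 2k+4$. Then $H_X(k)/H_X(k+1)$ is unbounded
as $X$ ranges over the normal toric singularities of dimension $d$.
\end{theorem}

\begin{theorem}[{\rm Uniform eventual increase}] \label{eventual}
Let $X$ be a normal toric singularity of dimension $d \geq 2$, and let
$c = \max\{d-3,\,0\}$. Then
$$
H_X(k+1)\ >\ H_X(k)\ , \qquad \text{for all }\ k \geq 68\,c\cdot 4^d\ .
$$
In particular, $H_X$ is strictly increasing if $d = 2$ or $3$.
\end{theorem}

The bound involves neither the multiplicity nor the embedding
dimension. It is proved in Section 6, using the initial monomials of
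the binomial equations of $X$. Thus a decrease is impossible for
$d \leq 3$ and possible for every $d \geq 6$. We do not decide the
cases $d = 4, 5$.

\section{Toric singularities}
Let $L$ and $C$ be as above. We write $M = C \cap L$ and
$R = \kk[M] = \bigoplus_{y \in M} \kk\,\chi^y$. The ideal
$\um \subset R$ is spanned by the $\chi^y$, $y \neq 0$. Every length
below is that of a module supported at $\um$, so there is no need to
localize.

\subsection{Order of a monomial}
For $y \in M \setminus \{0\}$, let $\ord y$ be the largest number of
nonzero elements of $M$ whose sum is $y$. Put $\ord 0 = 0$. Then
$\um^k$ is spanned by the $\chi^y$ with $\ord y \geq k$, so that
\begin{equation} \label{count}
H_X(k)\ =\ \#\{y \in M:\ \ord y = k\}\ .
\end{equation}
The elements of order $1$ form the {\it Hilbert basis} of $M$.

\subsection{Newton filtration}
This subsection is used only in Section 6. Assume that $d \geq 2$, and
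put $c = \max\{d-3,\,0\}$.

The convex hull of $M \setminus \{0\}$ is a polyhedron. Each of its
compact facets has an equation $\lambda = 1$, where $\lambda$ is a
rational linear form that is positive on $C \setminus \{0\}$, and the
cones over these facets cover $C$. Let $\Lambda$ be the set of these
forms, and put
$$
\nu(y)\ :=\ \min_{\lambda \in \Lambda} \lambda(y)\ , \qquad y \in C\ .
$$
Triangulate each compact facet, using all its lattice points as
vertices. This divides $C$ into simplicial cones with disjoint
interiors. If $v_1,\ldots,v_d$ are the vertices of one of the
simplices, then $\nu(\sum s_iv_i) = \sum s_i$ for $s_i \geq 0$. Moreover,
$\nu > 1$ at every lattice point of the corresponding cone other than
$0,v_1,\ldots,v_d$.

The proof of the next lemma is the usual parallelepiped argument;
cf.\ \cite{BGT}.

\begin{lemma} \label{ordnu}
If $y \in M$, then
$\lfloor \nu(y) \rfloor - c \leq \ord y \leq \nu(y)$.
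\end{lemma}

\begin{proof}
The second inequality holds because $\nu$ is superadditive and is at
least $1$ on $M \setminus \{0\}$. For the first, write
$y = \sum s_iv_i$ in one of the simplicial cones, and put
$b = y - \sum \lfloor s_i \rfloor v_i \in M$. If $b = 0$, then
$\ord y \geq \nu(y)$.

Suppose that $b \neq 0$. The lattice point $v_1 + \cdots + v_d - b$
has all its coordinates positive in the basis $(v_i)$. Therefore
$d - \nu(b) > 1$, so that $\lfloor \nu(b) \rfloor \leq d-2$. Hence
$$
\ord y\ \geq\ \sum \lfloor s_i \rfloor + 1\
=\ \lfloor \nu(y) \rfloor - \lfloor \nu(b) \rfloor + 1\
\geq\ \lfloor \nu(y) \rfloor - (d-3)\ . \qedhere
$$
\end{proof}

Let $I_k \subset R$ be the ideal spanned by the $\chi^y$ with
$\nu(y) \geq k$. By the lemma,
\begin{equation} \label{sandwich}
I_{k+c}\ \subset\ \um^k\ \subset\ I_k\ , \qquad k \in \IN\ .
\end{equation}
Put $E(k) := \length I_k/I_{k+1}$. Note that $E(0) = 1$.

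\begin{lemma} \label{convex}
The function $E(k)/(k+1)$ is non-decreasing on $\IN$.
\end{lemma}

\begin{proof}
Choose a general point $y_0$ in the interior of $C$. Assign each
$y \in M$ to the simplicial cone that contains $y + \epsilon y_0$ for
all small $\epsilon > 0$. The points assigned to the cone with basis
$(v_i)$ are the lattice points $\sum s_iv_i$ with all $s_i \geq 0$, and
with $s_i > 0$ whenever the $i$'th coordinate of $y_0$ is negative.
They form a finite disjoint union of sets
$b + \IN v_1 + \cdots + \IN v_d$. Such a set contributes
$$
\#\{a \in \IN^d:\ |a| = k - \lfloor \nu(b) \rfloor\}
$$
to $E(k)$, where $|a| = \sum a_i$. Since $d \geq 2$, this is a convex
function of $k \in \IZ$. It vanishes at $k = -1$, and the assertion
follows.
\end{proof}

\begin{lemma} \label{regular}
Let $x = \sum \chi^v$, where $v$ runs over the Hilbert basis. If
$f \in R$ and $k \in \IN$, then $xf \in I_{k+1}$ if and only if
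$f \in I_k$.
\end{lemma}

\begin{proof}
For $\lambda \in \Lambda$, let $\lambda(f)$ be the least value of
$\lambda$ on the exponents that occur in $f$. This defines a valuation
of the domain $R$, and $f \in I_k$ if and only if $\lambda(f) \geq k$
for all $\lambda \in \Lambda$. The vertices of a compact facet belong
to the Hilbert basis, so that $\lambda(x) = 1$ for every $\lambda$.
\end{proof}

\section{A family of cones}
\subsection{Construction}
We fix the following data.
\begin{enumerate}
\item A finite set $I$, with a positive integer $w_i$ for each
$i \in I$.
\item A collection $\cB$ of disjoint nonempty subsets of $I$, called
{\it blocks}. Let $J$ be their union.
\item A positive integer $t_i$ for each $i \in J$.
\item An integer $\gamma_B \geq 0$ for each block $B$, called its
{\it gap}.
\end{enumerate}
Put $w(B) = \sum_{i \in B} w_i$ and $q_B = w(B) + \gamma_B + 1$. We
assume that
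\begin{equation} \label{hyp}
\gamma_B\ \leq\ w(B')\ , \qquad \text{whenever $B, B'$ are distinct blocks.}
\end{equation}

Consider the lattice $\widetilde L = \IZ^I \times \IZ^J \times \IZ$,
with coordinates $(a,z,u)$, and the cone
$\widetilde C \subset \widetilde L_\IR$ given by
$$
a \geq 0\ , \qquad 0 \leq z_i \leq t_ia_i \ \ (i \in J)\ , \qquad
0 \leq u \leq w \cdot a\ .
$$
Let $\one_B$ be the indicator vector of $B$. Define $L$ as the quotient
of $\widetilde L$ by the vectors
$$
(0,\ \one_B,\ -q_B)\ , \qquad B \in \cB\ .
$$
Since the blocks are disjoint, $L$ is torsion-free, of rank
\begin{equation} \label{rank}
d\ =\ |I| + |J| + 1 - |\cB|\ .
\end{equation}
Let $C \subset L_\IR$ be the image of $\widetilde C$. The coordinates
$a$ are well defined on $L$, and we call $|a|$ the {\it degree}. The
degree is positive on $C \setminus \{0\}$, so $C$ is a pointed cone of
dimension $d$. Let $M = C \cap L$, and let $X$ be the corresponding
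normal toric singularity.

Let $A \subset M$ be the image of $\widetilde C \cap \widetilde L$.
A lattice point of $\widetilde C$ of degree $k$ is a sum of $k$ lattice
points of $\widetilde C$ of degree $1$. (Write $a$ as a sum of unit
vectors, and give each copy of the $i$'th unit vector at most $t_i$
units of $z_i$ and at most $w_i$ units of $u$.) The order of an element
of $A$ is therefore equal to its degree. We call the elements of
$M \setminus A$ {\it holes}.

\subsection{Holes and their orders}

\begin{lemma} \label{holes}
The holes are the classes of the points $(a,z,u) \in \widetilde L$ such
that $a \geq 0$ and, for some block $B$,
\begin{equation} \label{holeeq}
\begin{gathered}
0 \leq z_i \leq t_ia_i - 1 \ \ (i \in B)\ , \qquad
0 \leq z_i \leq t_ia_i \ \ (i \in J \setminus B)\ , \\
w \cdot a\ <\ u\ <\ q_B\ .
\end{gathered}
\end{equation}
Different such points give different holes, and $B$ is the only block
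on which $a$ is everywhere positive.
\end{lemma}

\begin{proof}
Let $y \in M$ be the class of $(a,z,u) \in \widetilde L$. The points of
$\widetilde L_\IR$ over $y$ are
\begin{equation} \label{lifts}
\Big(a,\ \ z + \sum_B s_B\one_B,\ \ u - \sum_B s_Bq_B\Big)\ ,
\qquad s_B \in \IR\ .
\end{equation}
The inequalities on the $z$-coordinates in $\widetilde C$ confine each
$s_B$ to an interval with integer endpoints, and this interval is
nonempty because $y \in C$. After changing the representative, we can
assume that it is $[0,n_B]$. Then
$$
0\ \leq\ u\ \leq\ \sum_B n_Bq_B + w \cdot a\ ,
$$
and $y \in A$ if and only if $u$ lies in one of the intervals
\begin{equation} \label{intervals}
\sum_B s_Bq_B + [0,\, w \cdot a]\ , \qquad s_B \in \{0,1,\ldots,n_B\}\ .
\end{equation}
If all $n_B = 0$, then $y \in A$. Note that $n_B > 0$ implies
$a \geq \one_B$. If $n_B > 0$ for at least two blocks, then
\eqref{hyp} gives $w \cdot a \geq q_B - 1$ for each of them. Raising
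the $s_B$ one unit at a time, we see that the intervals
\eqref{intervals} omit no integer in the range of $u$. So again
$y \in A$.

Thus, if $y$ is a hole, then $n_B > 0$ for exactly one block $B$, and
$u = sq_B + u'$, where $0 \leq s < n_B$ and $w \cdot a < u' < q_B$. The
representative $(a,\, z + s\one_B,\, u')$ satisfies \eqref{holeeq}.

Conversely, suppose that \eqref{holeeq} holds. Taking $s_B = u/q_B$,
and $s_{B'} = 0$ for $B' \neq B$, gives a point \eqref{lifts} of
$\widetilde C$. So the class $y$ of $(a,z,u)$ lies in $M$. We have
$a \geq \one_B$ and $w \cdot a < w(B) + \gamma_B$. By \eqref{hyp}, every
other block $B'$ contains an index $i$ with $a_i = 0$. The inequality
$0 \leq z_i + s_{B'} \leq t_ia_i$ then forces $s_{B'} = 0$. Hence all
integral representatives of $y$ that satisfy the inequalities on the
$z$-coordinates have last coordinate congruent to $u$ modulo $q_B$.
None of them lies in $\widetilde C$, and only one satisfies
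\eqref{holeeq}.
\end{proof}

\begin{lemma} \label{holeorder}
The hole given by \eqref{holeeq} has order $|a| - |B| + 1$.
\end{lemma}

\begin{proof}
Since $A$ is closed under addition, any expression of a hole as a sum
of nonzero elements of $M$ includes a hole. By Lemma \ref{holes}, the
block of this summand must be $B$, so its degree is at least $|B|$.
There are therefore at most $|a| - |B|$ other summands.

For the opposite inequality, write $z = z' + z''$, where
$z'_i = \min\{z_i,\, t_i - 1\}$ for $i \in B$, and $z'_i = 0$ otherwise.
Then
$$
(a,z,u)\ =\ (\one_B,\, z',\, u) + (a - \one_B,\, z'',\, 0)\ .
$$
The first term satisfies \eqref{holeeq}, and the second is a lattice
point of $\widetilde C$ of degree $|a| - |B|$.
\end{proof}

\subsection{The Hilbert function}
Let $\alpha(k)$ be the number of elements of $A$ of degree $k$. We
write $\xi_+ = \max\{\xi,0\}$.

\begin{proposition} \label{formula}
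For every $k \geq 1$,
\begin{equation} \label{hilb}
H_X(k)\ =\ \alpha(k) + \sum_{B \in \cB}\
\sum_{\substack{b \in \IN^I \\ |b| = k-1}}
(\gamma_B - w \cdot b)_+ \prod_{i \in B} t_i(b_i + 1)\ .
\end{equation}
If $k < |B|$ for every block $B$, then
\begin{equation} \label{alpha}
\alpha(k)\ =\ \sum_{\substack{a \in \IN^I \\ |a| = k}}
(w \cdot a + 1) \prod_{i \in J} (t_ia_i + 1)\ ;
\end{equation}
in particular, $\alpha(k)$ then does not depend on the gaps.
\end{proposition}

\begin{proof}
We use \eqref{count}. By Lemmas \ref{holes} and \ref{holeorder}, the
holes of order $k$ are the solutions of \eqref{holeeq} with
$a = \one_B + b$ and $|b| = k-1$. There are
$(\gamma_B - w \cdot b)_+$ choices of $u$, and
$\prod_{i \in B} t_i(b_i+1)$ choices of $(z_i)_{i \in B}$. The
coordinates $z_i$, $i \in J \setminus B$, can be chosen in
$\prod_{i \in J \setminus B}(t_ib_i + 1)$ ways. This last factor is $1$
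in every nonzero term under the standing condition \eqref{standing}
below, which gives \eqref{hilb}.

If $k < |B|$ for all $B$, then a vector $a \in \IN^I$ of degree $k$
vanishes somewhere on each block. No two lattice points of
$\widetilde C$ of degree $k$ are then identified in $L$, and
\eqref{alpha} counts them.
\end{proof}

Here, and in all applications of Proposition \ref{formula}, the data
are required to satisfy the following strengthening of \eqref{hyp},
which is part of the hypothesis of the proposition:
\begin{equation} \label{standing}
\gamma_B\ \leq\ w_i\ , \qquad \text{for all }\ B \in \cB\
\text{ and }\ i \in J \setminus B\ .
\end{equation}
(It is vacuous if there is only one block.)

\section{Proof of the main theorem}
\subsection{One block}
We begin with the case that gives Theorem \ref{fixed} and
Example \ref{six}.

\begin{proof}[Proof of Theorem \ref{fixed}]
Take a set $I$ with $d - k - 2$ elements, and a single block
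$B \subset I$ with $k+2$ elements. By \eqref{rank}, $\dim X = d$. Let
$\gamma_B = k$, and let all $w_i = 1$ and all $t_i = t$. By
Proposition \ref{formula}, $H_X(k) \geq t^{k+2}$, while
$H_X(k+1) = \alpha(k+1)$ is a polynomial in $t$ of degree $k+1$. Now
let $t \to \infty$.
\end{proof}

For $k = 1$ and $d = 6$, we have $I = B = \{1,2,3\}$ and $q_B = 5$. The
mapping
$$
(a,z,u)\ \mapsto\ (a,\ z_1 - z_3,\ z_2 - z_3,\ u + 5z_3)
$$
identifies $L$ with $\IZ^3 \times \IZ^3$, and $C$ with the cone of
Example \ref{six}. Proposition \ref{formula} gives
$$
H_X(1)\ =\ 6(t+1) + t^3\ , \qquad H_X(2)\ =\ 9(2t+1) + 9(t+1)^2\ .
$$

\subsection{Many blocks}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eta$ with $\theta < \eta < 1/n$, and put
$$
N = \lfloor m^\eta \rfloor\ , \qquad r = \lceil 2\log_2 m \rceil + n\ .
$$
Then $r > n$ and $2^r > m^{1+\theta}$. All estimates below are for
$m \to \infty$, and are uniform in $h_1,\ldots,h_n$.
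\smallskip

\noindent
{\it Step 1. Choice of the data.} The set $I \setminus J$ consists of
one index with $w_i = n$, and $N$ indices with $w_i = n+1$. There is a
block $B_{g,e,j}$ for each triple of integers such that
$$
1 \leq e \leq g \leq n\ , \qquad 0 \leq j < r\ .
$$
It has $r$ elements, all with $w_i = n^2$. We take $t_i = 2$ for $j$ of
these elements, and $t_i = 1$ for the rest. The gap of $B_{g,e,j}$ will
be either $0$ or $n(g-1) + e$. In both cases it is at most $n^2$, so
\eqref{standing} holds.

Let $\mu_{g,e}$ be the sum of the $2^j$, over those $j$ for which
$B_{g,e,j}$ has nonzero gap. By choosing the gaps, we can make the
$\mu_{g,e}$ arbitrary integers in $[0,2^r)$.

A term of \eqref{hilb} vanishes unless $b$ is supported in
$I \setminus J$. Grouping the remaining terms by the sum $i$ of the
coordinates of $b$ at the $N$ indices of weight $n+1$, we get
\begin{equation} \label{linear}
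H_X(k)\ =\ \alpha(k) + \sum_{1 \leq e \leq g \leq n} \mu_{g,e}\,Z_{g,e}(k)\ ,
\end{equation}
where
$$
Z_{g,e}(k)\ :=\ \sum_{i=0}^{k-1} \binom{N+i-1}{i}
\big(n(g-k) + e - i\big)_+\ .
$$
For $k \leq n$, the number $\alpha(k)$ is independent of the
$\mu_{g,e}$, because $k < r$. Since $\alpha(1) = O(N + r^2)$,
\begin{equation} \label{small}
\alpha(k)\ \leq\ \alpha(1)^k\ =\ O(m^{n\eta})\ =\ o(m)\ , \qquad k \leq n\ .
\end{equation}
The following properties, for $1 \leq k \leq n$, can be read off from
the definition of $Z_{g,e}$.
\begin{enumerate}
\item[(a)] $Z_{g,e}(k) = 0$ if $k > g$.
\item[(b)] $Z_{g,e}(k) = O(N^{k-1})$.
\item[(c)] $Z_{g,1}(g) = 1$, and $Z_{g,e}(g)/N^{e-1}$ lies between two
positive constants depending only on $n$.
\end{enumerate}
\smallskip

\noindent
{\it Step 2. Choice of the gaps.} We define the $\mu_{g,e}$ by
descending induction on $g$, in such a way that
\begin{equation} \label{negligible}
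\sum_{e=1}^g \mu_{g,e}\,Z_{g,e}(k)\ =\ o(m)\ , \qquad 1 \leq k < g\ .
\end{equation}
Suppose that this has been done for all $g' > g$, and put
$$
\rho\ :=\ h_g - \alpha(g) - \sum_{g' > g}\ \sum_{e=1}^{g'}
\mu_{g',e}\,Z_{g',e}(g)\ .
$$
By \eqref{small} and the inductive assumption,
$0 \leq \rho \leq m^{1+\theta}$ when $m$ is large. Divide $\rho$ by
$Z_{g,g}(g)$, divide the remainder by $Z_{g,g-1}(g)$, and continue down
to $Z_{g,1}(g) = 1$. Let $\mu_{g,g},\ldots,\mu_{g,1}$ be the successive
quotients. Then $0 \leq \mu_{g,e} \leq \rho < 2^r$, and
\begin{equation} \label{exact}
\rho\ =\ \sum_{e=1}^g \mu_{g,e}\,Z_{g,e}(g)\ .
\end{equation}
By (c), $\mu_{g,g} = O(m^{1+\theta}N^{1-g})$, and $\mu_{g,e} = O(N)$
for $e < g$. By (b), the sum in \eqref{negligible} is therefore
$$
O\big(m^{1+\theta}N^{k-g} + N^k\big)\
=\ O\big(m^{1+\theta-\eta} + m^{n\eta}\big)\ =\ o(m)\ .
$$
This completes the induction. By \eqref{linear}, \eqref{exact} and (a),
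$H_X(g) = h_g$ for $g = 1,\ldots,n$.
\end{proof}

\section{Gorenstein terminal singularities}
\subsection{Splitting of coordinates}
We use two standard criteria \cite[\S\S8.2, 11.4]{CLS}. A normal toric
singularity is Gorenstein if and only if there is a point $p \in L$ at
which the primitive linear forms defining the facets of $C$ all take
the value $1$. In this case, it is terminal if and only if the convex
hull of these forms contains no other point of the dual lattice.

Let $M = C \cap L$ be arbitrary. Let $\sigma_1,\ldots,\sigma_f$ be
nonzero integral linear forms on $L$ that are nonnegative on $C$ and
include the primitive forms of all facets. Repetitions are allowed.
Choose a point $p \in 2L$ in the interior of $C$, and put
$N_i = \sigma_i(p) \geq 2$. Define
\begin{align*}
L'\ &:=\ \Big\{(y,z) \in L \times \prod_{i=1}^f \IZ^{N_i}:\
\sum_{j=1}^{N_i} z_{ij} = \sigma_i(y),\ \ i = 1,\ldots,f\Big\}\ ,\\
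C'\ &:=\ \{(y,z) \in L'_\IR:\ z \geq 0\}\ .
\end{align*}
The cone $C'$ is pointed, since $z$ determines $y$. The point
$p' = (p,1,\ldots,1)$ of $L'$ lies in its interior. Let
$M' = C' \cap L'$, and let $X'$ be the corresponding singularity. The
projection $M' \to M$ is a transfer homomorphism in the sense of
factorization theory \cite[\S3.2]{GH}, which accounts for the first
assertion below.

\begin{lemma} \label{split}
{\rm (1)} For every $k$,
$$
H_{X'}(k)\ =\ \sum_{\substack{y \in M \\ \ord y = k}}\ \prod_{i=1}^f
\binom{\sigma_i(y) + N_i - 1}{N_i - 1}\ .
$$

{\rm (2)} $X'$ is Gorenstein and terminal.
\end{lemma}

\begin{proof}
(1) If $(y,z) \in M'$, then $y \in M$, and $y = 0$ only if $z = 0$. Any
decomposition $y = \sum y_l$ in $M$ lifts to a decomposition of
$(y,z)$: for each $i$, split $(z_{ij})_j$ into nonnegative integer
vectors with coordinate sums $\sigma_i(y_l)$. Thus
$\ord(y,z) = \ord y$. The product in the formula counts the points of
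$M'$ over $y$.

(2) For $j \neq j'$, let $\delta_{ijj'} \in L'$ be the vector with
$z_{ij} = 1$, $z_{ij'} = -1$ and all other coordinates $0$. Exactly one
of the $z$-coordinates vanishes at $p' - \delta_{ijj'}$, namely
$z_{ij}$. So the forms $z_{ij}$ define the facets of $C'$. They all
take the value $1$ at $p'$. They are therefore primitive, and $X'$ is
Gorenstein.

Suppose that a convex combination $\varphi = \sum \xi_{ij}z_{ij}$ is
integral on $L'$, and that no $\xi_{ij}$ equals $1$. Evaluating on the
$\delta_{ijj'}$, we find that $\xi_{ij}$ is independent of $j$. Then
$\varphi$ factors through the surjection $L' \to L$. Since $p \in 2L$,
the integer $\varphi(p')$ is even. But $\varphi(p') = 1$. This
contradiction shows that $X'$ is terminal.
\end{proof}

\subsection{Prescribed ordering}

\begin{proof}[Proof of Addendum \ref{gor}]
In the construction of Section 3, take
$I = \{0\} \cup B_1 \cup \cdots \cup B_n$, where each block $B_g$ has
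$n+1$ elements and has gap $g$. Let $w_0 = 1$, and let $w_i = n$,
$t_i = 1$ for $i \in J$. Put
$$
\beta_g\ :=\ 2n^2 - n(g-1) + \pi(g)\ , \qquad
\sigma\ :=\ n(n+1)\,a_0 + \sum_{g=1}^n \beta_g \sum_{i \in B_g} a_i\ .
$$
Then $2n^2 + n \geq \beta_1 > \cdots > \beta_n > 0$, and $\sigma$ is an
integral linear form that is positive on $C \setminus \{0\}$.

Let $1 \leq k \leq n$. By Lemmas \ref{holes} and \ref{holeorder}, the
vectors $a$ that occur for holes of order $k$ are exactly
$\one_{B_g} + (k-1)\one_{\{0\}}$, $g \geq k$. The largest value of
$\sigma$ on these holes is attained for $g = k$, and equals
$$
\tau_k\ :=\ (n+1)\big(2n^2 + \pi(k)\big)\ .
$$
On the elements of $A$ of degree $k$, we have
$\sigma \leq n(2n^2 + n) < \tau_k$. So $\tau_k$ is the maximum of
$\sigma$ on all elements of order $k$.

Fix $p$ as in \S5.1, and put $N = \sigma(p)$. Apply Lemma \ref{split}
to the list consisting of the primitive facet forms of $C$ and $s$
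copies of $\sigma$. We get a Gorenstein terminal singularity $X_s$, and
$$
\lim_{s \to \infty} H_{X_s}(k)^{1/s}\ =\ \binom{\tau_k + N - 1}{N-1}\ .
$$
Since $N \geq 2$, the right-hand side is strictly increasing in
$\pi(k)$. We can take $X = X_s$ with $s$ large.
\end{proof}

\section{Eventual increase}
In this section, we prove Theorem \ref{eventual}. We use the notation
of Section 2, and write $H = H_X$ and
$G = \bigoplus_k \um^k/\um^{k+1}$. We first show that no graded
quotient of $G$ can grow quickly. We then show that a decrease of $H$
would force one of these quotients to do so.

\subsection{Initial monomials of the tangent cone}
We count the monomials outside an initial ideal, as in the computation
of the Hilbert--Samuel function of a toric variety from binomial
equations in \cite[\S\S6, 7]{BM}. The binomials that we need come from
a parity argument of Eisenbrand and Shmonin \cite{ES}.

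\begin{lemma} \label{slow}
Let $F$ be the Hilbert function of a quotient of $G$ by a homogeneous
ideal. Then
$$
F(l)\ \geq\ \Big(1 - \frac{2^d}{l}\Big)\,F(l+1)\ , \qquad l \geq 1\ .
$$
\end{lemma}

\begin{proof}
Present $G$ as a quotient of a polynomial ring with one variable $Y_v$
for each element $v$ of the Hilbert basis. Fix a Euclidean norm on
$L_\IR$, and choose a monomial order refining the weight for which
$Y_v$ has weight $\|v\|^2$.

Suppose that $v \neq v'$ are congruent modulo $2L$. Then
$y = (v+v')/2$ is a nonzero element of $M$. If $\ord y = 1$, then
$Y_vY_{v'} - Y_y^2$ vanishes in $G$. Its leading monomial is
$Y_vY_{v'}$, by strict convexity of $\|\cdot\|^2$. If $\ord y \geq 2$,
then $\ord(v+v') \geq 4$, and $Y_vY_{v'}$ itself vanishes in $G$.

Call a monomial {\it standard} if it lies outside the initial ideal of
the kernel of the given quotient. The standard monomials of degree $l$
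number $F(l)$, and every divisor of a standard monomial is standard. By
the preceding paragraph, a standard monomial involves at most $2^d$
variables.

Fix a set of $\tau \leq 2^d$ variables. Let $n_l$ be the number of
standard monomials of degree $l$ that involve exactly these variables.
Give weight $b_v$ to each pair $(Y^b,\, Y_vY^b)$ of such monomials of
degrees $l$, $l+1$. The pairs with a given first term have total weight
at most $l$. The pairs with a given second term have total weight
exactly $l+1-\tau$. Hence
$l\,n_l \geq (l+1-\tau)\,n_{l+1} \geq (l - 2^d)\,n_{l+1}$. It remains to
sum over all sets of variables.
\end{proof}

\subsection{Hyperplane section}
Let $x$ be the element of Lemma \ref{regular}. Put
$$
S(k)\ :=\ \length \frac{R}{xR + \um^{k+1}}\ , \qquad
Q(k)\ :=\ S(k) - S(k-1)\ .
$$
Then $Q$ is the Hilbert function of the associated graded ring of
$R/xR$, which is a quotient of $G$. By Lemma \ref{regular},
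multiplication by $x$ embeds $R/I_k$ in $R/I_{k+1}$, so that
$E(k) = \length R/(xR + I_{k+1})$. By \eqref{sandwich},
\begin{equation} \label{compare}
E(k)\ \leq\ S(k)\ \leq\ E(k+c)\ , \qquad
\sum_{l=0}^k E(l)\ \leq\ \sum_{l=0}^k H(l)\ .
\end{equation}

For $j \geq 1$, let $\ua_j \subset G$ be the homogeneous ideal whose
part of degree $l$ is the image of $\um^l \cap x\um^{l-j}$ (where
$\um^i = R$ if $i \leq 0$). Let $Q_j$ be the Hilbert function of
$G/\ua_j$, and put
$$
T(k)\ :=\ \sum_{j=1}^c Q_j(k+j)\ \geq\ 0\ .
$$
The following is a variant of Singh's formula for a hyperplane section
\cite{Si}.

\begin{lemma} \label{singh}
$H(k) = S(k+c) - T(k)$, for all $k \in \IN$.
\end{lemma}

\begin{proof}
We compute the length of $V = R/(x\um^k + \um^{k+c+1})$ in two ways.
If $xf \in \um^{k+c+1}$, then $f \in I_{k+c} \subset \um^k$, by
Lemma \ref{regular} and \eqref{sandwich}. So $xV \cong R/\um^k$, and
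$$
\length V\ =\ \length R/\um^k + S(k+c)\ .
$$
On the other hand, $\um^lV/\um^{l+1}V$ has length $H(l)$ if
$l \leq k$, has length $Q_{l-k}(l)$ if $k < l \leq k+c$, and is zero if
$l > k+c$. Therefore $\length V = \length R/\um^{k+1} + T(k)$.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem \ref{eventual}]
If $c = 0$, then $H = E$ by \eqref{sandwich}, and the result follows
from Lemma \ref{convex}.

Suppose that $c \geq 1$. Put $s = 2^d$ and $p = 17cs$, so that the
hypothesis reads $k \geq 4sp$. By Lemma \ref{singh},
\begin{equation} \label{difference}
H(k+1) - H(k)\ =\ Q(k+c+1) - \big(T(k+1) - T(k)\big)\ .
\end{equation}
The inequality of Lemma \ref{slow} holds for $F = Q$. It also holds for
$F = T$, as we see by applying it to each $Q_j$ at $l+j$. Since
$(1 - 2s/k)^p \geq 1 - 2sp/k \geq 1/2$, both functions satisfy
\begin{equation} \label{window}
F(l)\ \geq\ \tfrac12\,F(l')\ , \qquad \text{whenever }\
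k/2 \leq l \leq l' \leq l+p\ .
\end{equation}
We will compare the two terms of \eqref{difference} with
$E_0 := E(k+2c) > 0$.

By \eqref{window}, Lemma \ref{singh} and \eqref{compare},
$$
\frac{p}{2}\,T(k+1)\ \leq\ \sum_{l=k+1-p}^{k} T(l)\
\leq\ \sum_{l=0}^k T(l)\
\leq\ \sum_{l=0}^k \big(E(l+2c) - E(l)\big)\ \leq\ 2cE_0\ ,
$$
where the last step uses that $E$ is non-decreasing. Hence
\begin{equation} \label{upper}
T(k+1) - T(k)\ \leq\ \frac{s}{k}\,T(k+1)\ \leq\ \frac{4cs}{kp}\,E_0\ .
\end{equation}

By \eqref{window}, \eqref{compare} and Lemma \ref{convex},
\begin{align*}
2p\,Q(k+c+1)\ &\geq\ S(k+c+p) - S(k+c)\\
&\geq\ E(k+c+p) - E(k+2c)\ \geq\ \frac{p-c}{k+2c+1}\,E_0\ .
\end{align*}
Now $p - c > 16cs$ and $k + 2c + 1 \leq 2k$, so that
$$
Q(k+c+1)\ >\ \frac{4cs}{kp}\,E_0\ .
$$
Together with \eqref{upper}, this shows that \eqref{difference} is
positive.
\end{proof}

\begin{questions}
(1) Can the Hilbert function of a normal toric singularity of dimension
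$4$ or $5$ decrease?

(2) Can it decrease if the singularity is isolated, or if the cone is
simplicial?

(3) For $d \geq 6$, let $\kappa(d)$ be the largest $k$ such that
$H_X(k+1) < H_X(k)$ for some normal toric singularity $X$ of dimension
$d$. By Theorems \ref{fixed} and \ref{eventual},
$$
\lfloor d/2 \rfloor - 2\ \leq\ \kappa(d)\ <\ 68\,(d-3)\,4^d\ .
$$
Is $\kappa(d)$ bounded by a polynomial in $d$?
\end{questions}

\end{document}
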